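\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\ldim}{ldim}
\DeclareMathOperator{\rdim}{rdim}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ovl}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\midbin}{\binom{n}{\lfloor n/2\rfloor}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\begin{document}

\title{On Young Diagram Covers and the Dimension of Almost All of the Boolean Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Boolean lattice $2^{[n]}$ has dimension $n$. We show that a vanishing
fraction of its elements is responsible for this: for every fixed
$0<\eps<1$, the least dimension of a subposet with at least $(1-\eps)2^n$
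elements is $\Theta(\sqrt n\ln n)$. More generally, we treat two questions.
\begin{enumerate}
\item How large can a subposet of $2^{[n]}$ of dimension at most $d$ be?
\item How small can the average number of occurrences of a set in a local
  realizer of $2^{[n]}$ be?
\end{enumerate}
For $n^{\Omega(1)}\le d\le\sqrt n\ln n$ the answer to the first is
$\Theta(d/\ln n)$ times the size of the middle level. Beyond this range we
determine, up to a constant factor, the least dimension reachable by deleting
a given number of sets. The second question was asked by D\"urrschnabel,
Hodor, Micek, Stumme, and Trotter, whose bounds were
$\Omega(\ln\ln n/\ln\ln\ln n)$ and $(2n+1)/3$. We show that the answer lies
between $\Omega(\sqrt n)$ and $O(\sqrt n\ln n)$. All our constructions come
from one random cover of the non-inclusion relation by Young diagrams.
\end{abstract}

\section{Introduction}

The \emph{dimension} $\dim(P)$ of a poset $P$, defined by Dushnik and
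Miller~\cite{DM41}, is the least number of linear extensions whose
intersection is $P$. The lattice $2^{[n]}$ of subsets of
$[n]=\{1,\dots,n\}$ has dimension $n$, and much work has gone into finding
out which of its subposets have large dimension. Write $\dim(s,t;n)$ for the
dimension of the subposet formed by levels $s$ and $t$.
\begin{itemize}
\item In 1950 Dushnik~\cite{Du50} showed that $\dim(1,t;n)\ge n-\sqrt n$ for
  $2\sqrt n\le t<n$. Hence $O(\sqrt n)$ consecutive levels around the middle
  already have dimension linear in $n$.
\item In 1994 Brightwell, Kierstead, Kostochka, and Trotter~\cite{BKKT94}
  proved that $\dim(s,s+r;n)=O(r^2\ln n)$. By Dushnik's result the dependence
  on $r$ has to be quadratic.
\item A theorem of Methuku and P\'alv\"olgyi~\cite{MP17} on forbidden induced
  subposets implies that, for fixed $d$, a subposet of dimension at most $d$
  has $O(\midbin)$ elements. Large subposets of small dimension in general
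  posets are studied in~\cite{RY14,GMP17}.
\end{itemize}
Ueckerdt's \emph{local dimension} $\ldim(P)$ allows linear extensions of
subposets and counts the largest number of them containing any one element.
Kim \emph{et al.}~\cite{KMM18} related it to covers by Young diagrams and
proved $\ldim(2^{[n]})=\Omega(n/\ln n)$. Dam\'asdi \emph{et al.}~\cite{DFG20}
developed this connection and asked for the asymptotics of $\ldim(2^{[n]})$;
see also~\cite{Le20,HS25}. Recently D\"urrschnabel
\emph{et al.}~\cite{DHM26} replaced the maximum by the average and called the
resulting parameter the \emph{relative dimension} $\rdim(P)$. They proved
\[
 \Omega\Big(\frac{\ln\ln n}{\ln\ln\ln n}\Big)\le\rdim(2^{[n]})\le\frac{2n+1}3
\]
and asked for the true growth rate~\cite[Question~2]{DHM26}.

We show that the quadratic dependence on $r$ disappears once a few sets may
be discarded. In Section~\ref{sec:covers} we construct covers by Young
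diagrams which prove that almost all of any $r$ consecutive levels has
dimension $O(r\ln n)$.

Section~\ref{sec:dim} gives matching lower bounds for the whole lattice. By
Theorem~\ref{thm:deletion}, the least dimension that can be reached by
deleting an $\eps$-fraction of $2^{[n]}$, where $2^{-n}\le\eps\le1/100$, is
\[
 \Theta\Big(\min\Big\{n,\ \sqrt{n\ln(1/\eps)}\,\ln(n/\eps)\Big\}\Big).
\]
Theorem~\ref{thm:sperner} is the corresponding Sperner-type result for
smaller subposets. In Section~\ref{sec:local} we turn to local realizers and
prove that $\rdim(2^{[n]})=n^{1/2+o(1)}$. There a factor $\ln n$ remains
between our bounds.

\section{Covering consecutive levels}
\label{sec:covers}

Families of sets are ordered by inclusion. We write $\ovl X=[n]\setminus X$,
$X+i=X\cup\{i\}$, and $X-i=X\setminus\{i\}$. The letter $C$ denotes a large
absolute constant.

A \emph{partial linear extension} of a family $\F$ is a linear extension $L$
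of a subfamily. It \emph{reverses} the pair $(A,B)$ if $B<A$ in $L$. A
collection of partial linear extensions is a \emph{local realizer} of $\F$ if
it reverses every pair $(A,B)\in\F\times\F$ with $A\not\subseteq B$. It is a
\emph{realizer} if, in addition, each of its members contains all of $\F$.
The \emph{frequency} of a set is the number of members containing it. Then
$\ldim(\F)$ is the least possible maximum frequency of a local realizer, and
$\rdim(\F)$ is the least possible average frequency.

As in~\cite{KMM18,DFG20}, we build local realizers from Young diagrams. Let
$f\colon 2^{[n]}\to\mathbb R$ be \emph{monotone}, that is, $f(A)\le f(B)$
whenever $A\subseteq B$. For families $\A$ and $\B$, the set
\[
 \{(A,B)\in\A\times\B : f(A)>f(B)\}
\]
becomes a Young diagram when $\A$ and $\B$ are sorted by $f$. We call it a
\emph{diagram} of $f$. It \emph{covers} these pairs, and it \emph{uses} the
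rows in $\A$ and the columns in $\B$. Sort $\A\cup\B$ by $f$, breaking ties
first by size and then arbitrarily. This gives a partial linear extension
that reverses all covered pairs. So a cover of all pairs with
$A\not\subseteq B$ yields a local realizer in which the frequency of a set is
at most the number of times it is used.

Deleting rows or columns from a diagram leaves a diagram. Every diagram has a
\emph{dual}, with function $X\mapsto-f(\ovl X)$, which covers
$(\ovl B,\ovl A)$ exactly if the original covers $(A,B)$. A diagram of the
indicator function of $i\in X$ is a \emph{coordinate diagram} for $i$.

\begin{theorem}\label{thm:window}
Let $n\ge2$ and $1\le r\le n$, and let $\F\subseteq2^{[n]}$ be a family in
which any two sizes differ by at most $r$.
\begin{enumerate}[label=(\roman*)]
\item For every $0<\eps\le1/2$, one can delete at most $\eps|\F|$ sets from
  $\F$ so that the rest has dimension at most $Cr\ln(n/\eps)$.
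\item One can delete at most $e^{-r}|\F|$ sets from $\F$ so that the rest has
  local dimension at most $Cr\ln n$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:window}}

We prove a stronger statement, in which the columns may be much larger than
the rows. The columns alone pay for this, a feature needed in
Section~\ref{sec:local}.

\begin{theorem}\label{thm:cover}
Let $n\ge8$, $r\ge1$, and $4r\le k\le n$ be integers, and let $\mu\ge1$ and
$\lambda\ge8\ln n$. Call $A\subseteq[n]$ a \emph{row} if $k\le|A|\le k+r$, and
call $B\subseteq[n]$ a \emph{column} if $|B|\le k+\mu r$. There is a random
collection of diagrams, together with a random set $Y(A)\subseteq A$ for each
row $A$, such that every pair of a row $A$ and a column $B$ with
$A\setminus B\not\subseteq Y(A)$ is covered. The collection consists of at
most $Ce^{\mu}r\lambda$ \emph{main} diagrams and some \emph{auxiliary}
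diagrams, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item Each row $A$ satisfies $\PP(Y(A)\ne\emptyset)\le e^{-\lambda/2}$ and
  $\PP(|Y(A)|>r)\le e^{-r\lambda/2}$.
\item The number $a(A)$ of diagrams using a row $A$ satisfies
  $\E\,a(A)\le Cr\lambda$ and $\PP(a(A)>Cr\lambda)\le e^{-r\lambda}$.
\item The number $b(B)$ of auxiliary diagrams using a column $B$ satisfies
  $\PP(b(B)>0)\le e^{-\lambda/2}$ and $\PP(b(B)>r\lambda)\le3e^{-r\lambda}$.
  If $k\ge n/3$ and $r^2\lambda\ge n$, then also $\E\,b(B)\le1$.
\end{enumerate}
\end{theorem}

The usual random construction takes a union bound over the roughly $n^r$
possibilities for $B\setminus A$, and this costs the second factor $r$. We
avoid that union bound. We choose a sparse random family of sets of size
about $k/4r$, as in Talagrand's random monotone functions~\cite{Ta96}, and
give them random colours, as in a Bloom filter~\cite{Bl70}. A colour can fail
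to separate $A$ from $B$ only if $B$ contains two chosen sets of that colour.
This is a property of $B$ alone, and it holds for few colours.

We use the Chernoff bounds in the following form. If $W$ is a sum of
independent indicator variables, then
\begin{equation}\label{eq:chernoff}
 \E\,e^{sW}\le\exp\big((e^s-1)\E W\big)
 \qquad\text{and}\qquad
 \PP(W\le\E W/4)\le e^{-\E W/4}.
\end{equation}
In particular $\E\,e^{2W}\le e^{7\E W}$.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Put
\[
 w=\Big\lfloor\frac k{4r}\Big\rfloor,\quad K=128r\lambda,\quad
 g=e^{\mu/3},\quad q=\lceil1000g^2K\rceil,\quad
 \theta=\frac{K}{q\binom kw}.
\]
Note that $k/8r\le w\le k/4r$, that $w/(k-w)\le1/3r$, and that
$\lambda\ge16$. For every $w$-subset $T$ of $[n]$ and every \emph{colour}
$c\in[q]$, declare $(T,c)$ a \emph{term} with probability $\theta$, all
choices being independent. A set \emph{contains} the term $(T,c)$ if it
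contains $T$.

We need two counts. For a column $B$ and $v\le w$ we have
$\binom{|B|}v/\binom kv\le(1+\frac{\mu r}{k-w})^w\le g$, and therefore
\begin{equation}\label{eq:column}
 \binom{|B|}w\le g\binom kw,\qquad
 \binom{|B|}{w-1}\le\frac g{3r}\binom kw .
\end{equation}
Next, let $A$ be a row and let $S\subseteq A$ have size $s\le2r$. The number
of $w$-subsets of $A$ with exactly one element in $S$ is at least
\begin{equation}\label{eq:row}
 s\binom{k-2r}{w-1}\ge\frac s2\binom{k-1}{w-1}\ge\frac s{16r}\binom kw .
\end{equation}
The first inequality holds because a random $(w-1)$-subset of a $(k-1)$-set
meets $2r-1$ given elements with probability at most $2rw/k\le1/2$.

\medskip\noindent\emph{The diagrams.}
Number the $w$-subsets of $[n]$ as $T_1,T_2,\dots$. For a colour $c$, let
$f_c^+(X)$ be the largest $j$ such that $(T_j,c)$ is a term contained in $X$,
or $0$ if there is none. Define $f_c^-$ in the same way with the numbering
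reversed. Both functions are monotone. Each gives a main diagram, which uses
all columns and those rows that contain a term of colour $c$. There are
$2q\le Ce^\mu r\lambda$ main diagrams.

A colour is \emph{crowded} in a column $B$ if $B$ contains at least two terms
of that colour. Observe the following.
\begin{itemize}
\item[$(*)$] If $c$ is not crowded in $B$, and a row $A$ contains a term of
  colour $c$ that $B$ does not contain, then $f_c^+(A)>f_c^+(B)$ or
  $f_c^-(A)>f_c^-(B)$. So a main diagram covers $(A,B)$.
\end{itemize}

Each column $B$ \emph{requests} some terms. Call $B$ \emph{overloaded} if more
than $r\lambda$ colours are crowded in it. An overloaded column requests all
terms that it does not contain. If $B$ is not overloaded and $i\notin B$, let
$V_i$ be the number of terms $(T,c)$ with $T\setminus B=\{i\}$ and $c$ crowded
in $B$. Then $B$ requests these $V_i$ terms whenever $V_i>\lambda$.

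For each term $(T,c)$ we take an auxiliary diagram of the indicator function
of $T\subseteq X$. It uses the rows containing the term and the columns
requesting it, and it covers every pair of such a row and such a column.

\medskip\noindent\emph{The rows.}
Fix a row $A$. For $S\subseteq A$, let $u(S)$ be the number of colours $c$
for which some term $(T,c)$ has $T\subseteq A$ and $|T\cap S|=1$. Call $S$
\emph{poor} if $|S|\le2r$ and $u(S)\le\lambda|S|$. The empty set is poor. If
all poor sets have size at most $r$, let $Y(A)$ be a largest one. Otherwise
let $Y(A)=A$.

Suppose that $1\le|S|=s\le2r$. The colours contribute to $u(S)$ independently.
By~\eqref{eq:row}, each does so with probability at least
$1-e^{-8s\lambda/q}\ge4s\lambda/q$. So $\E\,u(S)\ge4s\lambda$, and
by~\eqref{eq:chernoff} the set $S$ is poor with probability at most
$e^{-s\lambda}$. Hence a poor set of size at least $s_0\ge1$ exists with
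probability at most
\[
 \sum_{s\ge s_0}n^se^{-s\lambda}\le e^{-s_0\lambda/2}.
\]
This proves (i).

The number $W$ of terms contained in $A$ has mean at most $e^{1/3}K\le2K$,
by~\eqref{eq:column} with $\mu=1$. By~\eqref{eq:chernoff} we get
$\PP(W>4K)\le e^{2K(e-1)-4K}\le e^{-r\lambda}$. As $a(A)\le3W$, this
proves~(ii).

\medskip\noindent\emph{The columns.}
Fix a column $B$. The colours are crowded independently, each with
probability at most $\frac12(gK/q)^2$ by~\eqref{eq:column}. The expected
number of crowded colours is thus at most $g^2K^2/2q\le r\lambda/10$. So $B$
is overloaded with probability at most
$e^{0.7r\lambda-2r\lambda}\le e^{-r\lambda}$.

Condition on the terms contained in $B$, and assume that $B$ is not
overloaded. The $V_i$ are then independent binomial variables, and
by~\eqref{eq:column}
\[
 \E V_i\le r\lambda\cdot\theta\cdot\frac g{3r}\binom kw\le\frac\lambda{100}.
\]
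Let $V_i'=V_i$ if $V_i>\lambda$ and $V_i'=0$ otherwise, so that
$b(B)=\sum_iV_i'$. From $e^{V_i'}\le1+e^{2V_i-\lambda}$ we obtain
\[
 \E\,e^{b(B)}\le\big(1+e^{-0.9\lambda}\big)^n\le1+2e^{-3\lambda/4}.
\]
Under this conditioning we therefore have
$\PP(b(B)>0)\le\E\,b(B)\le2e^{-3\lambda/4}$ and
$\PP(b(B)>r\lambda)\le2e^{-r\lambda}$. Adding the probability of an overload
gives the first two bounds in (iii).

Now let $k\ge n/3$ and $r^2\lambda\ge n$. Then $k-w\ge n/4$ and
$w\le r\lambda/4$, so the expected number of all terms is
$K\binom nw/\binom kw\le K4^w\le Ke^{r\lambda/2}$. The event that $B$ is
overloaded is independent of the terms not contained in $B$. Hence
\[
 \E\,b(B)\le2e^{-3\lambda/4}+128r\lambda\,e^{-r\lambda/2}\le1,
\]
where we used $r\lambda\ge16$. This completes (iii).

\medskip\noindent\emph{The cover.}
Let $A$ be a row and $B$ a column. Write $D=A\setminus B$ and $Y=Y(A)$, and
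suppose that $D\not\subseteq Y$. Then $Y\ne A$, so $Y$ is a largest poor set
and $|Y|\le r$. Choose $S\subseteq D\setminus Y$ with
$|S|=\min\{r,|D\setminus Y|\}$. The set $Y\cup S$ has size at most $2r$ and is
not poor, so
\[
 u(Y\cup S)>\lambda|Y|+\lambda|S|\ge u(Y)+\lambda|S|.
\]
Thus more than $\lambda|S|$ colours have a term $(T,c)$ with $T\subseteq A$,
$T\cap Y=\emptyset$, and $|T\cap S|=1$. Select one such term for each of
these colours. No selected term is contained in $B$.

By $(*)$ we may assume that all these colours are crowded in $B$. It remains
to show that $B$ requests a selected term. This is clear if $B$ is
overloaded. Otherwise $\lambda|S|<r\lambda$, which means that
$S=D\setminus Y$. Every selected term then has $T\setminus B=\{i\}$ for some
$i\in S$. One element $i$ occurs in this way more than $\lambda$ times, and
$B$ requests the corresponding terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
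Add $8r$ new points to the ground set, and put the same $4r$ of them into
every member of $\F$. The poset does not change. The ground set now has size
$n'$ with $8\le n'\le9n$, and all members and their complements have size at
least $4r$. So we can apply Theorem~\ref{thm:cover} with $\mu=1$ in such a way
that every member of $\F$ is both a row and a column.

For (i), take $\lambda=8\ln(n'/\eps)$ and delete each $X\in\F$ with
$Y(X)\ne\emptyset$ or $b(X)>0$. A given set is deleted with probability at
most $2e^{-\lambda/2}\le\eps$, so in some outcome at most $\eps|\F|$ sets are
deleted. Every remaining pair with $A\not\subseteq B$ is covered by a main
diagram. Sorting all remaining sets by each of the $O(r\lambda)$ functions of
the main diagrams gives a realizer.

For (ii), take $\lambda=8\ln n'$. Apply Theorem~\ref{thm:cover} a second time,
to the complements of the members of $\F$. Denote the resulting sets by
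$Y'(\ovl B)$, and add the duals of the resulting diagrams. Since
$\ovl B\setminus\ovl A=A\setminus B$, a pair that is still uncovered satisfies
$A\setminus B\subseteq Y(A)\cap Y'(\ovl B)$. For each $i$, add the coordinate
diagram with rows $\{A:i\in Y(A)\}$ and columns $\{B:i\in Y'(\ovl B)\}$. Now
all pairs with $A\not\subseteq B$ are covered. A given set is used
$O(r\lambda)$ times, except with probability at most
$2(e^{-r\lambda/2}+4e^{-r\lambda})\le e^{-r}$. Delete the exceptional sets.
\end{proof}

\section{Dimension of large subposets}
\label{sec:dim}

Let $\dim_\eps(n)$ be the least dimension of a family $\F\subseteq2^{[n]}$
with $|\F|\ge(1-\eps)2^n$. From now on we assume that $n$ is large.

\begin{theorem}\label{thm:deletion}
Uniformly for $2^{-n}\le\eps\le1/100$,
\[
 \dim_\eps(n)=\Theta\Big(\min\Big\{n,\ \sqrt{n\ln(1/\eps)}\,\ln(n/\eps)\Big\}\Big).
\]
\end{theorem}

\begin{theorem}\label{thm:sperner}
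Fix $0<\gamma\le1/2$. For integers $d$ with $n^\gamma\le d\le\sqrt n\ln n$,
the largest size of a subposet of $2^{[n]}$ of dimension at most $d$ is
\[
 \Theta\bigg(\frac d{\ln n}\midbin\bigg),
\]
where the implied constants depend only on $\gamma$.
\end{theorem}

Two consequences are worth recording.
\begin{itemize}
\item For every fixed $0<\eps<1$ we have $\dim_\eps(n)=\Theta(\sqrt n\ln n)$.
\item For $\eps\le1/100$, deleting an $\eps$-fraction of the sets can make the
  dimension $o(n)$ if and only if $\ln(1/\eps)=o(n^{1/3})$.
\end{itemize}

We use Hoeffding's inequality repeatedly: a uniformly random
$X\subseteq[n]$ satisfies
\begin{equation}\label{eq:hoeffding}
 \PP\big(\big||X|-n/2\big|>t\big)\le2e^{-2t^2/n}.
\end{equation}

\subsection{Resolved sets}

Given linear orders on a set $U$, call $R\subseteq U$ \emph{resolved} if for
each $i\in U\setminus R$ one of the orders puts $i$ above all elements of $R$.

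Realizers produce resolved sets. For a family $\F$ and any $X\subseteq[n]$,
let
\[
 U(X)=\{i\notin X: X+i\in\F\}.
\]
Each linear extension in a realizer of $\F$ orders the sets $X+i$, and hence
orders $U(X)$. With respect to these orders,
\begin{equation}\label{eq:resolved}
 X\subseteq B\in\F\quad\Longrightarrow\quad B\cap U(X)\text{ is resolved.}
\end{equation}
Indeed, for $i\in U(X)\setminus B$ some extension puts $X+i$ above $B$, and
thus above $X+j$ for every $j\in B\cap U(X)$.

The next lemma shows that few orders rarely resolve a random set. It is close
in spirit to the lower bounds for random posets of Erd\H{o}s, Kierstead, and
Trotter~\cite{EKT91}. Its proof adapts to linear orders the method of
disguised items from group testing~\cite{Al19,CGHL19,BPS20}.

\begin{lemma}\label{lem:resolved}
Let $d\ge1$ linear orders on an $m$-set $U$ be given. Let $R$ contain each
element of $U$ independently with probability $p$, where $0<p\le1/2$.
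\begin{enumerate}[label=(\roman*)]
\item If $d\le m/8$, then
  $\PP(R\text{ is not resolved})\ge\frac12e^{-16d/(pm)}$.
\item Fix $0<\beta\le1$ and let $n$ be large. If $m\le n$, $p\le1/\ln n$,
  $pm\ge n^\beta$, and $d\le\frac\beta{32}pm\ln n$, then
  $\PP(R\text{ is resolved})\le n^{-6}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts $d\le m/8$. Let $h\ge1$ be an integer and let $V\subseteq U$
have size at least $m/2$. For $i\in V$ and an order $L$, let $S_L(i)$ be the
set of elements of $V$ above $i$ in $L$. Let $N(i)$ be the union of those
sets $S_L(i)$ that have at most $h$ elements, and put
\[
 \Psi(i)=\sum_{L:\,S_L(i)\ne\emptyset}-\ln\big(1-e^{-p|S_L(i)|}\big).
\]
For fixed $L$ the sizes $|S_L(i)|$ are distinct. Therefore
\[
 \sum_{i\in V}|N(i)|\le dh^2,\qquad
 \sum_{i\in V}\Psi(i)\le d\int_0^\infty-\ln(1-e^{-px})\,dx
 =\frac{\pi^2d}{6p}<\frac{2d}p .
\]
At most $m/8$ elements are on top of $V$ in some order. At most $m/8$ have
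$|N(i)|>8dh^2/m$, and at most $m/8$ have $\Psi(i)>16d/(pm)$. Choose $i\in V$
with none of these three properties.

Say that $i$ is \emph{hidden} if $i\notin R$ and $R$ meets every set $S_L(i)$
of size at most $h$. This event depends only on $R\cap(N(i)+i)$. By Harris'
inequality~\cite{Ha60}, increasing events are positively correlated under a
product measure. So $i$ is hidden with probability at least
\[
 (1-p)e^{-\Psi(i)}\ge\tfrac12e^{-16d/(pm)}.
\]
Taking $V=U$ and $h=m$ proves (i).

For (ii), take $h=\lceil8\ln n/p\rceil\le m$. Then $|N(i)+i|\le22\ln^3n/p$.
Start with $V=U$. In each round, choose $i$ as above, reveal $R$ on $N(i)+i$,
and remove these elements from $V$. We can perform
$\lfloor pm/(44\ln^3n)\rfloor$ rounds while keeping $|V|\ge m/2$. Given the
past, each round finds a hidden element with probability at least
$\frac12n^{-\beta/2}$. As $pm\ge n^\beta$, the probability that no round
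finds one is at most $n^{-7}$.

Also, $R$ meets the top $h$ elements of $U$ in every order, except with
probability at most $de^{-ph}\le n^{-7}$. If it does and $i$ is hidden, then
every order has an element of $R$ above $i$. So $R$ is not resolved.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:deletion}}
\label{ssec:deletion}

Write $\ell=\ln(1/\eps)$. By~\eqref{eq:hoeffding}, all but a fraction
$2\eps^2\le\eps/2$ of the sets have size within $\sqrt{n\ell}$ of $n/2$. Apply
Theorem~\ref{thm:window}(i) to these sets, with
$r=\min\{n,\lceil2\sqrt{n\ell}\rceil\}$ and with $\eps/2$ in place of $\eps$.
Together with $\dim(2^{[n]})=n$, this gives the upper bound.

For the lower bound, let $|\F|\ge(1-\eps)2^n$ and fix a realizer of $\F$ of
size $d$. We may assume that $d\le n/32$. Put
\begin{equation}\label{eq:p}
 p=\sqrt{\frac{\ell}{4n}}\le\frac12,\qquad\text{so that}\qquad
 (1+p^2)^n\le\eps^{-1/4}.
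\end{equation}
Choose $X\subseteq[n]$ uniformly, and form $B$ by adding each element of
$\ovl X$ to $X$ independently with probability $p$. The density of $B$ with
respect to the uniform measure has second moment $(1+p^2)^n$. By the
Cauchy--Schwarz inequality,
\[
 \PP(B\notin\F)\le\sqrt{\eps(1+p^2)^n}\le\eps^{3/8}<0.18 .
\]
On the other hand, $\E|U(X)|=2^{-n}\sum_{A\in\F}|A|\ge0.49n$. So
$m=|U(X)|$ is at least $n/4$ with probability at least $0.3$. For each such
$X$ we apply Lemma~\ref{lem:resolved} to $R=B\cap U(X)$.
By~\eqref{eq:resolved}, $B\notin\F$ whenever $R$ is not resolved.

Part (i) gives $\eps^{3/8}\ge0.15e^{-64d/(pn)}$, and hence
\[
 d\ge\frac{pn}{64}\Big(\frac{3\ell}8-2\Big).
\]
Since $pn=\frac12\sqrt{n\ell}$, this is the required bound when
$\ell\ge\ln n$.

If $\ell<\ln n$, then $p\le1/\ln n$ and $pm\ge n^{1/3}$. Suppose that
$d\le pn\ln n/384$. Then part (ii) with $\beta=1/3$ gives
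$\PP(B\notin\F)\ge0.3(1-n^{-6})$, a contradiction. So
$d=\Omega(\sqrt{n\ell}\ln n)$, as required.\qed

\subsection{Proof of Theorem~\ref{thm:sperner}}

For the lower bound on the size, let $r=\lfloor d/(C\ln(2n))\rfloor$, so that
$1\le r\le\sqrt n$. The $r$ middle levels contain $\Omega(r\midbin)$ sets. By
Theorem~\ref{thm:window}(i), at least half of them form a poset of dimension
at most $d$.

For the upper bound, let $\F$ have a realizer of size at most $d$. Let $I$ be
the set of integers within $n^{2/3}$ of $n/2$. By~\eqref{eq:hoeffding}, fewer
than $\midbin$ sets have size outside $I$, so we may assume that $\F$ has no
such member. Put $\Delta=64d/(\gamma\ln n)\ge n^{\gamma/2}$.

Let $X_0\subset X_1\subset\dots\subset X_n$ be a uniformly random maximal
chain. Call an index $j$ a \emph{hit} if $X_j\in\F$. The expected number of
hits is at least $|\F|/\midbin$, so it suffices to show that it is
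$O(\Delta)$. Let
\[
 q_j=\frac{|U(X_j)|}{n-j}=\PP(X_{j+1}\in\F\mid X_0,\dots,X_j).
\]
We claim that both of the following hold with probability $1-O(n^{-3})$.
\begin{enumerate}[label=(\alph*)]
\item If $j<l$ are in $I$ and $l$ is a hit, then $q_j<\Delta/(l-j)$.
\item For all $j<l$, there are at most $2(q_j+\dots+q_{l-1})+5\ln n$ hits
  among $j+1,\dots,l$.
\end{enumerate}

For (a), fix $j<l$ in $I$ and a value of $X_j$ with $q_j\ge\Delta/(l-j)$. Put
$p=(l-j)/(n-j)\le1/\ln n$ and $m=|U(X_j)|$. Then $pm\ge\Delta$, so
Lemma~\ref{lem:resolved}(ii) applies with $\beta=\gamma/2$. The set
$X_l\setminus X_j$ is distributed as a $p$-random subset of $\ovl{X_j}$
conditioned on having size $l-j$. This is the most likely size, so the
condition has probability at least $1/(n+1)$. By~\eqref{eq:resolved}, $l$ is a
hit with probability at most $(n+1)n^{-6}$. Now sum over $j$ and $l$.

For (b), let $H$ be the number of hits among $j+1,\dots,l$. Since
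$1+(e-1)x\le e^{2x}$ for $x\ge0$, conditioning on one step at a time gives
$\E\exp(H-2q_j-\dots-2q_{l-1})\le1$. By Markov's inequality, a given pair
$j,l$ fails with probability at most $n^{-5}$. This proves the claim.

Suppose that (a) and (b) hold and that there is a hit. Let $a$ and $b$ be the
first and the last hit, and let $z=\lfloor(a+b)/2\rfloor$. For $a\le j<z$,
property (a) gives $q_j<\Delta/(b-j)\le\Delta/(z-a)$. By (b), the lower half
of the interval $[a,b]$ contains at most $2\Delta+5\ln n+1$ hits. The
complements of the members of $\F$ form a poset of the same dimension. So the
same bound holds for the upper half, again with probability $1-O(n^{-3})$.
There are never more than $n+1$ hits, and hence their expected number is
$O(\Delta)$.\qed

\section{Local and relative dimension}
\label{sec:local}

Define $\ldim_\eps(n)$ like $\dim_\eps(n)$, with local dimension in place of
dimension.

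\begin{theorem}\label{thm:rdim}
We have $\rdim(2^{[n]})=\Omega(\sqrt n)$ and
$\rdim(2^{[n]})=O(\sqrt n\ln n)$.
\end{theorem}

\begin{theorem}\label{thm:ldim}
For $2^{-n}\le\eps\le1/100$,
\[
 \tfrac1{24}\sqrt{n\ln(1/\eps)}\le\ldim_\eps(n)\le C\sqrt{n\ln(1/\eps)}\,\ln n .
\]
\end{theorem}

Thus dimension and local dimension respond differently to deletion. For
$\eps=e^{-n^{1/3}}$ the dimension stays linear, while the local dimension
drops to $n^{2/3+o(1)}$.

The upper bound in Theorem~\ref{thm:ldim} follows as in
Section~\ref{ssec:deletion}, now from Theorem~\ref{thm:window}(ii). The value
of $r$ used there satisfies $e^{-r}\le\eps/2$.

\subsection{The lower bounds}

Let $0<p\le1/2$. For $E\subseteq[n]$, let $E^-$ arise from $E$ by deleting
each element independently with probability $p$. Let $E^+$ arise from $E$ by
adding each element of $\ovl E$ independently with probability $p$. Choose
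$M\subseteq[n]$ uniformly, and given $M$ choose $X=M^-$ and $Z=M^+$
independently. We test a local realizer on the pairs $(X+i,Z-i)$. Such pairs
violate inclusion in just one element, like the hard inputs for set
disjointness in~\cite{Ra92}.

\begin{lemma}\label{lem:reverse}
Every partial linear extension $L$ of $2^{[n]}$ satisfies
\[
 \sum_{i=1}^n\PP\big(L\text{ reverses }(X+i,Z-i)\big)
 \le\frac2p\big(\PP(X\in L)+\PP(Z\in L)\big).
\]
\end{lemma}

\begin{proof}
Fix $E\subseteq[n]$. For $i\in E$, let $\A_i(E)$ consist of those subsets of
$E$ in $L$ that are strictly above all subsets of $E-i$ in $L$. Put
$\alpha_i(E)=\PP(E^-\in\A_i(E))$, and put $\alpha_i(E)=0$ for $i\notin E$.

Every member of $\A_i(E)$ contains $i$. The families $\A_i(E)$ are final
segments of one linear order, so they are nested. List them in decreasing
order. All members of the $s$-th family then contain $s$ prescribed elements,
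so this family has probability at most $(1-p)^s$. Since also
$\alpha_i(E)\le\PP(E^-\in L)$, we get
\begin{equation}\label{eq:alpha}
 \sum_i\alpha_i(E)^2\le\frac{1-p}p\,\PP(E^-\in L).
\end{equation}
Dually, for $i\notin E$ let $\B_i(E)$ consist of those supersets of $E$ in $L$
that are strictly below all supersets of $E+i$ in $L$. Put
$\beta_i(E)=\PP(E^+\in\B_i(E))$, and put $\beta_i(E)=0$ for $i\in E$.
Then~\eqref{eq:alpha} holds with $\beta_i$ and $E^+$ in place of $\alpha_i$
and $E^-$.

We have $M-i\subseteq Z-i$ and $X+i\subseteq M+i$. So if $Z-i<X+i$ in $L$,
then $X+i\in\A_i(M+i)$ and $Z-i\in\B_i(M-i)$. Given $M$, these two events are
independent, with probabilities $\alpha_i(M+i)/(1-p)$ and
$\beta_i(M-i)/(1-p)$. Hence $L$ reverses $(X+i,Z-i)$ with probability at most
\[
 \frac{\E\big[\alpha_i(M+i)^2+\beta_i(M-i)^2\big]}{2(1-p)^2}
 =\frac{\E\big[\alpha_i(M)^2+\beta_i(M)^2\big]}{(1-p)^2}.
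\]
Sum over $i$, and use~\eqref{eq:alpha}, its dual, and $1-p\ge1/2$.
\end{proof}

Let $|\F|\ge(1-\eps)2^n$ with $2^{-n}\le\eps\le1/100$, and choose $p$ as
in~\eqref{eq:p}. For each $i$, the densities of $X+i$ and of $Z-i$ have second
moment $2(1+p^2)^{n-1}$. So each of these two sets lies outside $\F$ with
probability at most $\sqrt2\,\eps^{3/8}<1/3$. Take a local realizer of $\F$,
and let $\varphi$ be its frequency function, with $\varphi=0$ outside $\F$.
The pair $(X+i,Z-i)$ is reversed whenever both sets are in $\F$. Summing
Lemma~\ref{lem:reverse} over the local realizer therefore gives
\begin{equation}\label{eq:frequency}
 \E\,\varphi(X)+\E\,\varphi(Z)\ge\frac{pn}6 .
\end{equation}
Thus $\max\varphi\ge pn/12$, which is the lower bound in
Theorem~\ref{thm:ldim}.

For Theorem~\ref{thm:rdim}, take $\eps=1/100$ and let $\F$ consist of the sets
whose size is within $2\sqrt n$ of $n/2$. This family is large enough
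by~\eqref{eq:hoeffding}. Restrict a local realizer of $2^{[n]}$ to $\F$. Every
$A\in\F$ has
\[
 \PP(X=A)=2^{-n}(1-p)^{|A|}(1+p)^{n-|A|}\le2^{-n}e^{4p\sqrt n}=O(2^{-n}),
\]
and likewise for $Z$. So~\eqref{eq:frequency} shows that the average frequency
is $\Omega(\sqrt n)$.

For $\F=2^{[n]}$ and $p=1/2$, the same summation gives
$\ldim(2^{[n]})\ge n/8$. Hence our upper bounds would be false without the
deletion or the averaging.

\subsection{The upper bound in Theorem~\ref{thm:rdim}}

Here no set may be deleted, but rare sets may have large frequency. We apply
Theorem~\ref{thm:cover} on several scales, and on each scale the rarer sets
are the columns.

Let $\lambda=8\ln n$, and for $j\ge1$ put
\[
 t_j=2^{(3/2)^j},\qquad r_j=\lceil\sqrt n/j^2\rceil,\qquad\mu_j=2j^2t_j .
\]
Write $\delta(X)=\big||X|-n/2\big|/\sqrt n$. The \emph{type} of $X$ is the
least $j\ge1$ with $\delta(X)\le t_j$. The largest type is
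$J=O(\ln\ln n)$.

For each $j\le J$, split the integers within
$\sqrt n\min\{t_j,\sqrt{\ln n}\}$ of $n/2$ into at most $\mu_j+1$ intervals,
each with at most $r_j+1$ elements. For each interval, with least element $k$,
apply Theorem~\ref{thm:cover} with parameters $k,r_j,\mu_j,\lambda$. Keep only
the rows whose size is in the interval. We call the result a
\emph{$j$-system}. We have $k\ge n/3\ge4r_j$ and $r_j^2\lambda\ge n$, so all
parts of that theorem apply. Since $k+\mu_jr_j\ge n/2+t_j\sqrt n$, every set
of type at most $j$ is a column of every $j$-system.

Call $X$ \emph{regular} if $\delta(X)\le\sqrt{\ln n}$, $Y(X)=\emptyset$ in all
systems with row $X$, and $Y(\ovl X)=\emptyset$ in all systems with row
$\ovl X$. By~\eqref{eq:hoeffding} and Theorem~\ref{thm:cover}(i), a uniformly
random set is irregular with probability at most
$2n^{-2}+2Jn^{-4}\le3n^{-2}$.

Let $j_0$ be the least index with $t_{j_0}\ge\sqrt{\ln n}$. Then
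$t_{j_0}\le(\ln n)^{3/4}$, so $\mu_{j_0}=o(\ln n)$. The \emph{rank} of a
regular set is its type, which is at most $j_0$. The rank of an irregular set
is the larger of its type and $j_0$. Regularity and rank are invariant under
complementation.

In every $j$-system keep only the regular rows and the columns of rank $j$.
Our cover consists of the resulting diagrams, their duals, and the $n$
coordinate diagrams whose rows and columns are the irregular sets.

Let $A\not\subseteq B$. If both sets are irregular, a coordinate diagram
covers $(A,B)$. Otherwise, passing to $(\ovl B,\ovl A)$ if necessary, we may
assume that $A$ is regular and that its rank is at most the rank $j$ of $B$.
Then $A$ is a row of some $j$-system, $B$ is a column of it, and
$Y(A)=\emptyset$. So the pair is covered.

It remains to bound the expected number of uses of a uniformly random set
$X$. The coordinate diagrams contribute $O(1/n)$, and the duals contribute as
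much as the systems. For each $j$ the set $X$ is a row of at most one
$j$-system. By Theorem~\ref{thm:cover}(ii), its expected number of uses as a
row is at most
\[
 \sum_{j\le J}Cr_j\lambda=O(\sqrt n\ln n).
\]

Let $\tau$ be the type of $X$ and $\rho$ its rank. By~\eqref{eq:hoeffding} and
$t_{j-1}^2=t_j^{4/3}$,
\[
 \E\,e^{2\mu_\tau}\le e^{2\mu_1}
 +\sum_{j\ge2}2\exp\big(4j^2t_j-2t_j^{4/3}\big)=O(1).
\]
Consequently
$\E\,e^{2\mu_\rho}\le\E\,e^{2\mu_\tau}+3n^{-2}e^{2\mu_{j_0}}=O(1)$. The number
of main diagrams using $X$ as a column is at most
\[
 (\mu_\rho+1)\,Ce^{\mu_\rho}r_\rho\lambda=O\big(e^{2\mu_\rho}\sqrt n\ln n\big),
\]
so its expectation is $O(\sqrt n\ln n)$. Finally, $\rho\in\{\tau,j_0\}$. By
Theorem~\ref{thm:cover}(iii), the expected number of auxiliary diagrams using
$X$ as a column is at most $\E(\mu_\tau+1)+\mu_{j_0}+1=o(\ln n)$.

Hence some outcome gives a local realizer of $2^{[n]}$ with average frequency
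$O(\sqrt n\ln n)$.\qed

\subsection{Remaining questions}

For dimension, the logarithmic factor is forced by
Lemma~\ref{lem:resolved}(ii). Its application needs all sets $X+i$ to lie in
the same few orders, which need not happen in a local realizer.

\begin{problem}
Is $\rdim(2^{[n]})=\Theta(\sqrt n\ln n)$?
\end{problem}

Theorem~\ref{thm:window}(ii) discards an exponentially small fraction of the
sets, and we do not know whether this is necessary. In particular, our results
do not settle the problem from~\cite{DFG20} on local covers of the two middle
levels.

\begin{problem}
Do any $r$ consecutive levels of $2^{[n]}$, with no set deleted, have local
dimension $r(\ln n)^{O(1)}$?
\end{problem}

\end{document}
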